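\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\eps{\varepsilon}
\def\I{\mathbf{1}}
\def\dTV{d_{\mathrm{TV}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Hitting time laws and local escape rates at every point of a Sinai billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limit law of visits to shrinking balls around every point $\zeta$ of the phase space of a Sinai billiard map, with finite or infinite horizon. The balls may be taken in any norm, and the orbit of $\zeta$ may be singular. The limit is Poisson unless $\zeta$ is a non-tangential periodic point, where it is compound Poisson with an explicit extremal index $\theta$ and cluster law. Grazing periodic orbits break the usual dichotomy: the supremum of the cluster sizes is $1$, $2$, $3$ or $\infty$ according to the pattern of tangencies, and all four values occur. We bound the error in total variation, by a power of the radius at periodic and tangential points. The extreme value law holds uniformly in time on the logarithmic scale, so the local escape rate equals $\theta$ everywhere. At nonsingular centres the results extend to two-dimensional hyperbolic systems with singularities and a H\"older invariant density.
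\end{abstract}

\centerline{AMS classification numbers: 37D50, 37A25, 60G70}

\section{Motivation and relevant works}

Let $(M,T,\mu)$ be a chaotic system and $\phi$ an observable with a single maximum at $\zeta$. Large values of $X_j=\phi\circ T^j$ are visits to a small ball around $\zeta$. For hyperbolic toral automorphisms these visits obey a dichotomy: they are asymptotically Poisson if $\zeta$ is not periodic, and come in clusters if it is \cite{CFFHN}.

For Sinai billiards the Poisson law is known at almost every centre \cite{FHN,PS}, with rates of convergence \cite{BS}. Carney, Nicol and Zhang \cite{CNZ} treated periodic centres whose orbit avoids the singularities. For a metric adapted to the stable and unstable directions they obtained a P\'olya--Aeppli limit with extremal index $1-|\lambda|^{-1}$, where $\lambda$ is the unstable multiplier. They expected the dichotomy to fail at singular centres, and left those centres open. Later work deals with balls around periodic points of Anosov maps \cite{PS}, with neighbourhoods of an arbitrary position in the table for the finite horizon flow \cite{PS2}, and with neighbourhoods of curves and other null sets \cite{CHN,HV}. The closest result on singular centres that we know concerns discontinuity points of expanding interval maps \cite{AFV}.

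A related quantity is the escape rate through a small hole. For expanding maps, its ratio to the measure of the hole tends to the extremal index \cite{KL}, and the intermediate time scales are studied in \cite{BDT}. Escape rates for Sinai billiards were constructed in \cite{DWY}. Linear response for a hole in the boundary of a finite horizon table was recently proved in \cite{Can}. A local escape rate formula appears in Dettmann's list of problems on open billiards \cite[Open problem 2]{Det}.

This paper strengthens the two theorems of \cite{CNZ} in three ways.
\begin{enumerate}
\item Every centre of a Sinai billiard is covered. This includes all non-periodic points, tangential collisions, the singular points of infinite corridors and grazing periodic orbits. We find exactly how the dichotomy fails.
\item Any norm is allowed, and the compound Poisson approximation has an error bound.
\item The law of the maximum is controlled at all times, and not only at times of order $1/\mu(\text{ball})$. This gives the local escape rate for balls in phase space.
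\end{enumerate}
To our knowledge the classification, the rate at periodic centres and the local escape rate are new for billiards.

\subsection{Main assumptions}

Let $M$ be a compact Riemannian surface, possibly with boundary, and $S\subset M$ a closed set of zero area. Let $T$ be a $C^{1+\gamma}$ diffeomorphism of $M\setminus S$ onto its image, $0<\gamma\le1$, preserving a probability measure $\mu$ with a $\gamma$-H\"older density. We use hyperbolicity through the following properties, in which $\vartheta\in(0,1)$ is fixed.

\begin{itemize}
\item[(\textbf{a1})] \textbf{Unstable curves.} There is a class $\cW$ of $C^2$ arcs of uniformly bounded length and curvature, closed under taking subarcs. The length $|W|$ of $W\in\cW$ is at most $C$ times the distance between its endpoints. Up to countably many points, $TW$ is divided into arcs of $\cW$, called components, on which $T^{-1}$ is smooth. Components of $T^nW$ are defined inductively. The map $T^n$ stretches length along $W$ by a factor at least $C^{-1}\vartheta^{-n}$.

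Each $W$ carries a class of \emph{regular} densities, which satisfy $\sup\le C\inf$. Positive constants are regular. Regularity is preserved by multiplication by positive constants, by restriction, and by pushing forward to a component.
\end{itemize}

A \emph{standard family} is a finite measure with a given decomposition $\nu=\int\nu_W\,d\Lambda(W)$, where each $\nu_W$ has a regular density on some $W\in\cW$. Its image $T^n\nu$, decomposed into components, is again a standard family. Put
\[
\cZ(\nu)=\int\frac{\nu_W(W)}{|W|}\,d\Lambda(W).
\]
We do not divide by the total mass.

\begin{itemize}
\item[(\textbf{a2})] \textbf{Growth lemma.} $\cZ(T^n\nu)\le C(\vartheta^n\cZ(\nu)+\nu(M))$ for all standard families $\nu$ and $n\ge0$.

\item[(\textbf{a3})] \textbf{Unstable manifolds.} $\mu$ is a standard family with $\cZ(\mu)<\infty$, whose curves form a measurable partition and satisfy $\diam T^{-n}W\le C\vartheta^n$ for $n\ge0$.

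\item[(\textbf{a4})] \textbf{Coupling lemma.} If $\nu$ is a standard family of mass one and $\cZ(\nu)\le z$, there are random points $x,y$ with laws $\nu,\mu$ and a random time $\Upsilon$ such that $P(\Upsilon>n)\le C(z)\vartheta^n$, and $\dist(T^nx,T^ny)\le C\vartheta^{n-\Upsilon}$ for $n\ge\Upsilon$.

\item[(\textbf{a5})] \textbf{Local foliation.} Each interior point has a $C^1$ chart in which every horizontal segment consists of at most two arcs of $\cW$.
\end{itemize}

Properties (\textbf{a1})--(\textbf{a4}) are the standard consequences \cite{CZ} of hypotheses on cones, distortion and one-step expansion such as those of \cite{CNZ}. Property (\textbf{a5}) comes from continuity of the cones. The standing hypotheses of \cite{CNZ} allow an SRB measure, but their short return estimate uses a density of order one near $\zeta$. We do not treat singular measures.

A \emph{Sinai billiard} is the billiard in $\mathbb T^2$ outside finitely many convex scatterers with disjoint closures and $C^3$ boundaries of positive curvature $\cK$. The horizon may be infinite. The collision space $M$ has coordinates $(s,\psi)$, where $s$ is arclength and $\psi\in[-\pi/2,\pi/2]$ is the angle with the normal, and $d\mu=c\cos\psi\,ds\,d\psi$. Points of $\partial M$ are called \emph{tangential}. The collision map satisfies the assumptions with $\gamma=1$; references are given in Section~\ref{sec:back}.

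\subsection{Statement of the main results}

For a general system, call $\zeta$ \emph{admissible} if it is an interior point with positive density, its forward orbit avoids $S$, and it is hyperbolic in case it is periodic. For a Sinai billiard, \emph{every} $\zeta\in M$ is admissible.

Fix an admissible $\zeta$, a smooth chart with origin $\zeta$ (translated $(s,\psi)$ coordinates for billiards), and a norm on $\mathbb R^2$ with open unit ball $\Omega$. Let $\phi(x)=-\ln\|x\|$ near $\zeta$, with $\phi$ bounded elsewhere, and let $M_n=\max\{X_0,\dots,X_{n-1}\}$. For small $r$ write
\[
u=-\ln r,\qquad B=B_r=\{x\in M:\|x\|<r\}=\{X_0>u\},\qquad b=\mu(B).
\]
Then $b\asymp r^2$ for interior $\zeta$, and $b\asymp r^3$ for tangential $\zeta$.

We must say what periodicity means on a singular billiard orbit. Given an interior point $x$, follow its ray, going straight through tangencies, to the first transversal collision $\hat Tx$. This collision exists: linear flows on $\mathbb T^2$ are recurrent, so the ray comes back close to a point inside the scatterer it left. The segment from $x$ to $\hat Tx$ is a \emph{link}. We call $\zeta$ \emph{periodic} if it is interior and $\hat T^q\zeta=\zeta$ for some least $q\ge1$.

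Suppose the $q$ links of such an orbit have $m\ge0$ tangencies with scatterers, numbered in order of time from $\zeta$. For $x$ near $\zeta$, consider the trajectory which reflects near the same $q$ points and ignores the obstacles at the $m$ tangencies. We call it the \emph{ghost trajectory}, and denote its endpoint by $Gx$. Let $h_a(x)$ be the signed distance from the line of the relevant ghost link to the $a$-th touched scatterer, positive when the line misses it. The maps $G$ and $h_a$ are $C^2$ near $\zeta$. Define
\[
L=DG(\zeta),\qquad \ell_a=Dh_a(\zeta),\qquad \cC=\{v\in\mathbb R^2:\ell_a(v)>0\text{ for }1\le a\le m\}.
\]
For an admissible periodic point of a general system put $G=T^q$, $m=0$ and $\cC=\mathbb R^2$. In both settings $L$ is hyperbolic with $|\det L|=1$ (Section~\ref{sec:back}). Let $\lambda$ be its expanding eigenvalue, and put $\cC_k=\bigcap_{i=0}^{k-1}L^{-i}\cC$.

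\begin{defn}
Let $v$ be uniformly distributed in $\Omega$. If $\zeta$ is periodic, put
\[
\xi(v)=\#\{k\ge1: v\in\cC_k,\ L^kv\in\Omega\},
\]
which is almost surely finite. For every other $\zeta$ put $\xi=0$. Define
\begin{equation}\label{eq:pi}
\theta=P(\xi=0),\qquad \theta\pi_k=P(\xi=k-1)-P(\xi=k)\quad(k\ge1).
\end{equation}
\end{defn}

We shall see that $\theta>0$ and that $\pi$ is a probability distribution. Let $N$ be the compound Poisson process on $[0,\infty)$ whose atoms arrive at rate $\theta$ and have independent masses of law $\pi$. When $\xi=0$ this is the standard Poisson process.

Our errors are expressed through
\[
e(r)=\begin{cases}r^\kappa&\text{if $\zeta$ is periodic or tangential},\\ r^\kappa+\vartheta^{p(r)}&\text{otherwise},\end{cases}
\]
where $p(r)=\min\{j\ge1:\mu(B_r\cap T^{-j}B_r)>0\}$, and $\kappa\in(0,1/4]$ is a constant fixed in Section~\ref{sec:short}. We prove there that $e(r)\to0$ as $r\to0$ in all cases. From now on constants may depend on the system, on $\zeta$ and on the norm.

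\begin{theorem}\label{thm:max}
Let $\zeta$ be any point of a Sinai billiard, or an admissible point of a system satisfying {\rm(\textbf{a1})--(\textbf{a5})}. There are $C,r_0>0$ such that for all $r<r_0$ and all $n\ge1$,
\[
\bigl|\ln\mu(M_n\le u)+\theta nb\bigr|\le C(1+nb)\,e(r).
\]
In particular, $\mu(M_n\le u_n)\to e^{-\theta\tau}$ whenever $n\mu(X_0>u_n)\to\tau$. Moreover, the upper and lower escape rates through $B_r$, that is, the upper and lower limits of $-n^{-1}\ln\mu(M_n\le u)$ as $n\to\infty$, are both $(\theta+O(e(r)))\,\mu(B_r)$.
\end{theorem}

The rare event point process is $N_r(J)=\#\{j\ge0: jb\in J,\ X_j>u\}$.

\begin{theorem}\label{thm:cp}
Under the same hypotheses there are $C,r_0>0$ with the following property. If $r<r_0$, $0=t_0<\dots<t_l=t$ and $J_i=[t_{i-1},t_i)$, then
\[
\dTV\bigl((N_r(J_i))_{i=1}^l,\ (N(J_i))_{i=1}^l\bigr)\le C\bigl(t\,e(r)+l\,b\ln(1/b)\bigr).
\]
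In particular, $N_r$ converges in distribution to $N$.
\end{theorem}

For a periodic billiard orbit, number the links $0,\dots,q-1$ starting at $\zeta$. Give a tangency on link $i$ the sign $(-1)^i$ if the scatterer is on the right of the particle, and $(-1)^{i+1}$ if it is on the left. Let $w$ be the number of sign changes in the resulting word $\sigma_1\dots\sigma_m$, with $w=0$ if $m=0$.

\begin{theorem}\label{thm:class}
For a Sinai billiard, $N$ is the standard Poisson process at every tangential point and every non-periodic point. At a periodic point,
\[
\sup\{k:\pi_k>0\}=\begin{cases}
1&\text{if }w\ge2,\\
2&\text{if }w=1,\\
3&\text{if }w=0,\ m\ge1\text{ and $q$ is odd},\\
\infty&\text{otherwise.}
\end{cases}
\]
All four cases occur, with finite and with infinite horizon.
\end{theorem}

Thus $\theta<1$ exactly at periodic points with $w\le1$. Some periodic points have no clustering at all. Others have clusters of bounded size, so their law is not P\'olya--Aeppli for any norm.

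\begin{remark}
Write $v=v^ue^u+v^se^s$ in an eigenbasis of $L$, and call $\max(|v^u|,|v^s|)$ an \emph{adapted} norm. For this norm and $m=0$ we have $P(\xi\ge k)=|\lambda|^{-k}$. Hence $\theta=1-|\lambda|^{-1}$ and $\pi_k=\theta(1-\theta)^{k-1}$, which is the law of \cite{CNZ}. Modifying $B$ on a set of measure $o(b)$ changes the visits up to time $t/b$ with probability $o(1)$. So the same limit holds for any metric whose balls are asymptotic to these parallelograms.
\end{remark}

\section{Extreme value scheme of proof}\label{sec:scheme}

As is usual in extreme value theory, we isolate one condition on long gaps and one on short returns. Let $I_j=\I_B\circ T^j$ for $j\in\mathbb Z$, and call $j$ a \emph{visit} if $I_j=1$.

\medskip\noindent\textbf{Condition $D$.} There are $C$ and $\rho\in(0,1)$, independent of $r$, such that for all $n\ge1$, $E\in\sigma(I_j:j\le0)$ and $F\in\sigma(I_j:j\ge n)$,
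\[
|\mu(E\cap F)-\mu(E)\mu(F)|\le C\rho^n.
\]

Let $g$ be the least integer with $\rho^g\le b^2$, so that $g\asymp\ln(1/r)$. A \emph{cluster} is a maximal set of visits in which successive elements differ by at most $g$. Under Condition $D$ the sequence $(I_j)$ is ergodic. Since $(g+1)b<1$ for small $r$, clusters are almost surely finite. For $x\in B$, let $\xi_r(x)$ be the number of positive times in the cluster containing $0$. Write $\mu_B=\mu(\,\cdot\mid B)$.

\medskip\noindent\textbf{Condition $D'$.} We have $e(r)\to0$, and the law of $\xi_r$ under $\mu_B$ is within $Ce(r)$ of the law of $\xi$ in total variation.

\medskip
These conditions are checked in Sections~\ref{sec:mix} and~\ref{sec:short}. Here we deduce Theorem~\ref{thm:cp} from them. Let $Y_j$ be the size of the cluster whose first element is $j$, and $Y_j=0$ if there is no such cluster. The sequence $(Y_j)$ is stationary. We make it independent one variable at a time, as in \cite{CC,PS}.

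\begin{proposition}\label{prop:iid}
Under Condition $D$, the law of $(Y_0,\dots,Y_{n-1})$ is within $Cngb^2$ in total variation of the law of $n$ independent copies of $Y_0$.
\end{proposition}

\begin{proof}
Let $Y'=(Y_1,\dots,Y_i)$, with $i$ arbitrary. By stationarity and induction, it suffices to show that the law of $(Y_0,Y')$ is within $Cgb^2$ of the product of its marginals. For $f$ with values in $[0,1]$, put $f_k(y)=f(k,y)-f(0,y)$. The integrals of $f$ against the two laws differ by
\[
\Delta=\sum_{k\ge1}\Cov\bigl(\I_{Y_0=k},f_k(Y')\bigr).
\]
Let $\tilde Y=(I_0+\dots+I_g)\I_{Y_0\ge1}$, and let $Y''$ be $Y'$ with all entries of index at most $3g$ set to zero. Then $\tilde Y\le g+1$ depends only on $I_{-g},\dots,I_g$, and $Y''$ depends only on the $I_j$ with $j>2g$.

Let $E$ be the event that $0$ is a visit and there is another in $(g,3g]$. Condition $D$ gives $\mu(E)\le Cgb^2$. Outside $E$ we have $Y_0=\tilde Y$, and also $Y'=Y''$ whenever $Y_0\ge1$. Further, $\mu(Y'\ne Y'')\le3gb$ and $\mu(Y_0\ge1)\le b$. Replacing $(Y_0,Y')$ by $(\tilde Y,Y'')$ therefore changes $\Delta$ by at most $4\mu(E)+6gb^2$. After this replacement at most $g+1$ covariances are nonzero, and each is $O(\rho^g)=O(b^2)$ by Condition $D$.
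\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cp}]
A point of $B$ with $\xi_r=k-1$ either starts a cluster of size $k$, or is the image under the first return map to $B$ of a point with $\xi_r=k$. This map is invertible and preserves $\mu_B$. Hence
\[
\mu(Y_0=k)=b\bigl(\mu_B(\xi_r=k-1)-\mu_B(\xi_r=k)\bigr),\qquad k\ge1;
\]
compare the cluster formula of \cite{HV}. Letting $r\to0$ and using Condition $D'$, we see that $P(\xi=k)$ is nonincreasing in $k$. These numbers add up to one, so $\theta>0$ and $\pi$ is a probability distribution. We also obtain
\[
\sum_{k\ge1}|\mu(Y_0=k)-b\theta\pi_k|\le Cb\,e(r).
\]
Thus the law of $Y_0$ is within $C(b\,e(r)+b^2)$ of that of $N([0,b))$.

We have $N_r(J_i)=\sum_{jb\in J_i}Y_j$ for all $i$ unless a cluster straddles one of the $l+1$ times $t_i/b$. This requires a visit among the $g$ integers preceding that time, so it has probability at most $(l+1)gb$. Put $n=\lceil t/b\rceil$. By Proposition~\ref{prop:iid} we may replace $(Y_j)_{0\le j<n}$ by $(N([jb,jb+b)))_{0\le j<n}$ at a cost $Cnb(e(r)+gb)$. The resulting sums are values of $N$ on intervals whose endpoints are within $b$ of the $t_i$. Moving the endpoints costs at most $(l+1)b$. Since $nb\le t+b$ and $gb\le e(r)$ for small $r$, the theorem follows.
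\end{proof}

\section{Background on billiards: standard families and grazing collisions}\label{sec:back}

We first record two facts valid for all our systems. By (\textbf{a1}), the density of $\nu_W$ is at most $C\nu_W(W)/|W|$, and $W$ meets $B_r$ in length at most $Cr$. Also $\nu(M)\le C\cZ(\nu)$, since lengths are bounded. With (\textbf{a2}) this gives
\begin{equation}\label{eq:basic}
\nu(B_r)\le Cr\,\cZ(\nu),\qquad \cZ(T^n\nu)\le C\cZ(\nu)\quad(n\ge0).
\end{equation}

For a Sinai billiard, $S=\partial M\cup T^{-1}\partial M$. The homogeneity strips are
\[
\mathbb H_k=\{(k+1)^{-2}<\pi/2-|\psi|<k^{-2}\},\qquad k\ge k_0,
\]
together with the remaining central strip. The class $\cW$ is the usual invariant class of unstable curves of bounded curvature lying in one strip. These curves are increasing, with $\cK\le d\psi/ds\le C$, so a curve in $\mathbb H_k$ has length at most $Ck^{-3}$. Components are obtained by cutting at singularities and at the boundaries of strips.

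Properties (\textbf{a1})--(\textbf{a4}) are proved in \cite[Chapters 4, 5 and 7]{CM}; see also \cite{C06}, and \cite{C99,CD,CZ} for infinite horizon. The coupling lemma is stated there for proper families, meaning that $\cZ$ is below a fixed large constant. A family of mass one with $\cZ\le z$ becomes proper after a number of iterates depending only on $z$, which gives (\textbf{a4}). For (\textbf{a5}) use the solutions of $d\psi/ds=\cK(s)$. They are unstable curves of bounded curvature, and a small neighbourhood of an interior point meets at most two strips.

Let $\tau(x)$ be the free path, and mark quantities at $Tx$ with the index $1$. By \cite[(2.26)]{CM},
\begin{equation}\label{eq:DT}
DT=\frac{-1}{\cos\psi_1}\begin{pmatrix}\tau\cK+\cos\psi&\tau\\ \tau\cK\cK_1+\cK\cos\psi_1+\cK_1\cos\psi&\tau\cK_1+\cos\psi_1\end{pmatrix}.
\end{equation}
Hence unstable vectors are stretched by at least $c\tau/\cos\psi_1$. With infinite horizon, long flights run along finitely many corridors \cite[Section 4.10]{CM}. We use two consequences, both also true with finite horizon. First, $\cos\psi_1\le C\tau^{-1/2}$. Second, for $W\in\cW$, at most $Ct$ connected pieces of $W\setminus S$ have free path at most $t$.

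The next lemma says that orbits which nearly graze contribute little to $\cZ$.

\begin{lemma}\label{lem:graze}
Let $\nu$ be a standard family in a Sinai billiard. Let $(T\nu)^\delta$ consist of the curves of $T\nu$ that meet $\{\cos\psi\le\delta\}$. For small $\delta$,
\[
\cZ\bigl((T\nu)^\delta\bigr)\le C\delta^{1/3}\cZ(\nu).
\]
\end{lemma}

\begin{proof}
Since regular densities are constant up to a bounded factor, it suffices to prove
\[
\sum_V|T^{-1}V|/|V|\le C\delta^{1/3}\qquad\text{for }W\in\cW,
\]
where $V$ runs over the components of $TW$ meeting $\{\cos\psi\le\delta\}$. Each such $V$ lies in a strip $\mathbb H_k$ with $k\ge c\delta^{-1/2}$.

The free path is bounded below, and has bounded oscillation on each piece of $W\setminus S$. Group the pieces into classes $i=0,1,\dots$ with $\tau\asymp2^i$. Class $i$ has at most $C2^i$ pieces. The image of one piece is an increasing curve, so it has at most two components in each $\mathbb H_k$. It has none unless $k\ge c2^{i/4}$, because $\cos\psi_1\le C\tau^{-1/2}$. Each of these components satisfies $|T^{-1}V|/|V|\le C2^{-i}k^{-2}$. Summing over $k$ and over the pieces gives the bound
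\[
C\sum_{i\ge0}\min(\delta^{1/2},2^{-i/4})\le C\delta^{1/3}\sum_{i\ge0}2^{-i/12}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cont}
If $\zeta$ is admissible, interior and not periodic, then $p(r)\to\infty$ as $r\to0$.
\end{lemma}

\begin{proof}
For a general system, $T^j$ is continuous at $\zeta$ and $T^j\zeta\ne\zeta$ for each $j\ge1$, which suffices.

For a billiard, let $x\to\zeta$ and consider in order the tangencies on the link from $\zeta$. At each of them, the trajectory of $x$ either misses the scatterer, or hits it near the point of tangency with $\cos\psi\to0$. In either case it continues along a line converging to the link. All other scatterers, except those at the two ends, are at positive distance from the link. So after a bounded number of collisions tending to $\partial M$, the next collision tends to $\hat T\zeta$. By induction, for fixed $j\ge1$ all limit points of $T^jx$ lie in $\partial M\cup\{\hat T\zeta,\dots,\hat T^j\zeta\}$. This set does not contain $\zeta$, so $\mu(B_r\cap T^{-j}B_r)=0$ for small $r$.
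\end{proof}

Now let $\zeta$ be periodic. For a general system $|\det L|=1$, because the invariant density is continuous and positive at $\zeta$. For a billiard, $L$ is a product of $q$ matrices \eqref{eq:DT}, with determinants $\cos\psi/\cos\psi_1$. Thus $\det L=1$ and $(-1)^qL$ has positive entries, which forces $|\tr L|>2$.

\begin{lemma}\label{lem:local}
A periodic point $\zeta$ has a neighbourhood $U$ such that, with $\Gamma=\{x\in U:h_a(x)>0\text{ for all }a\}$, the following hold for $x\in U$ with nonsingular orbit.
\begin{enumerate}
\item[(i)] If $x\in\Gamma$, then $T^qx=Gx$, and $T^jx\notin U$ for $0<j<q$.
\item[(ii)] If $x\notin\Gamma$, there is $1\le i\le q$ with $\cos\psi(T^ix)\le C\|x\|^{1/2}$ and $T^jx\notin U$ for $0<j<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a general system $\Gamma=U$, and (i) follows from continuity and the minimality of $q$. For a billiard and small $U$, the true and ghost trajectories agree until the first $a$ with $h_a(x)\le0$, or throughout if there is none. Their intermediate collisions are near the points $\hat T^j\zeta\ne\zeta$, $0<j<q$. If there is such an $a$, the line enters that scatterer to a depth $|h_a(x)|\le C\|x\|$. The curvature is bounded above and below, so the line meets the boundary at an angle $O(|h_a(x)|^{1/2})$.
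\end{proof}

Finally we describe $\ell_a$ by Jacobi fields \cite[Chapter 3]{CM}. Run along the periodic trajectory at unit speed for all $t\ge0$. Let $\mathbf n(t)$ be the unit normal to the velocity, pointing left on even links and right on odd links. At a transversal collision $\mathbf n$ is reflected in the same way as the velocity. For $v\in\mathbb R^2$, let $y_v(t)$ be the first order displacement along $\mathbf n(t)$ of the ghost trajectory with initial variation $v$.

The function $y_v$ is continuous, and affine on links. At a transversal collision $y_v'$ jumps by $(2\cK/\cos\psi)y_v$. The map $v\mapsto y_v$ is an isomorphism onto the two-dimensional space of such functions. If $t_*$ is the length of the orbit, then $y_v(t+t_*)=(-1)^qy_{Lv}(t)$.

Let $s_1<s_2<\cdots$ be the times of all tangencies, and extend the signs by $\sigma_{a+m}=(-1)^q\sigma_a$. Then $\sigma_a\mathbf n(s_a)$ points away from the touched scatterer. To first order, the signed distance from a tangent line to a strictly convex body changes by the normal displacement of the line at the point of contact. Therefore
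\begin{equation}\label{eq:jacobi}
\ell_a(L^iv)=\sigma_{a+im}\,y_v(s_{a+im})\qquad(1\le a\le m,\ i\ge0).
\end{equation}
In particular $\ell_a\ne0$.

\section{Checking condition $D$}\label{sec:mix}

Approximating events along stable manifolds is a standard device; see \cite{FHN,CNZ}. We apply it in both time directions, together with coupling. The curve $\partial B_r$ has bounded length and the density of $\mu$ is bounded. So, uniformly in small $r$,
\begin{equation}\label{eq:bd}
\mu\{x:\dist(x,\partial B_r)\le\eps\}\le C\eps.
\end{equation}

\begin{lemma}\label{lem:equi}
Let $\nu$ be a standard family of mass one with $\cZ(\nu)\le z$. Uniformly in small $r$,
\[
|\nu(F)-\mu(F)|\le C(z)\vartheta^{n/2}\qquad\text{for all }F\in\sigma(I_j:j\ge n).
\]
\end{lemma}

\begin{proof}
Take $x,y,\Upsilon$ from (\textbf{a4}). If $\Upsilon\le n/2$ and $I_j(x)\ne I_j(y)$ for some $j\ge n$, then $T^jy$ is within $C\vartheta^{j-n/2}$ of $\partial B$. The point $T^jy$ has law $\mu$. By \eqref{eq:bd}, the two sequences differ at some time $j\ge n$ with probability at most $C(z)\vartheta^{n/2}+C\sum_{j\ge n}\vartheta^{j-n/2}$.
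\end{proof}

\begin{proposition}
Condition $D$ holds with $\rho=\vartheta^{1/4}$.
\end{proposition}

\begin{proof}
Put $k=\lfloor n/2\rfloor$. After a shift, $E\in\sigma(I_j:j\le-k)$ and $F\in\sigma(I_j:j\ge k)$. Let $f(x)$ be the conditional probability of $E$ on the curve $W(x)$ of the partition in (\textbf{a3}). If $\dist(T^{-j}x,\partial B)>C\vartheta^j$ for all $j\ge k$, then $\I_E$ is constant on $W(x)$, and $f(x)=\I_E(x)$. By \eqref{eq:bd}, $\|f-\I_E\|_{L^1(\mu)}\le C\vartheta^k$.

The function $f$ is constant on each curve. So $\nu=(1+f)\mu/(1+\mu(E))$ is a standard family of mass one with $\cZ(\nu)\le2\cZ(\mu)$. By Lemma~\ref{lem:equi},
\[
\Bigl|\int_Ff\,d\mu-\mu(E)\mu(F)\Bigr|=(1+\mu(E))\,|\nu(F)-\mu(F)|\le C\vartheta^{k/2}.
\]
Adding the two errors gives the claim.
\end{proof}

\section{Checking condition $D'$}\label{sec:short}

The idea of foliating the target by unstable curves and applying the growth lemma is taken from \cite{CNZ}. Lemma~\ref{lem:graze} is the additional input needed at singular centres.

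\begin{lemma}\label{lem:ret}
For small $r$ and $\delta$, and all $1\le i\le j$, the following hold.
\begin{enumerate}
\item[(i)] If $\zeta$ is interior, then $\mu_B(T^{-j}B)\le C(\vartheta^j+r)$.
\item[(ii)] If $\zeta$ is an interior point of a billiard, then $\mu_B\{x:\cos\psi(T^ix)\le\delta,\ T^jx\in B\}\le C\delta^{1/3}$.
\item[(iii)] If $\zeta$ is a tangential point of a billiard, then $\mu_B(T^{-j}B)\le Cr^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be interior. Cover $B$ by a square of side $Cr$ in the chart of (\textbf{a5}). Put a large constant density on each horizontal segment, and Lebesgue measure on the set of segments. This gives a standard family $\nu\ge\mu|_B$ with $\nu(M)\le Cr^2$ and $\cZ(\nu)\le Cr$. By \eqref{eq:basic} and (\textbf{a2}),
\[
\mu(B\cap T^{-j}B)\le Cr\,\cZ(T^j\nu)\le Cr^2(\vartheta^j+r).
\]
Since $b\asymp r^2$, this is (i).

Let $\nu'=(T(T^{i-1}\nu))^\delta$. Lemma~\ref{lem:graze} and \eqref{eq:basic} give $\cZ(\nu')\le C\delta^{1/3}r$. The part of $B$ described in (ii) has $\mu$-measure at most $(T^{j-i}\nu')(B)\le Cr\,\cZ(\nu')\le C\delta^{1/3}r^2$. This proves (ii).

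Let $\zeta$ be tangential. Then $B$ is covered by the solutions of $d\psi/ds=\cK(s)$ that end on $\partial M$ within $Cr$ of $\zeta$. Keep their arcs in the strips $\mathbb H_k$ with $k\ge cr^{-1/2}$, and give an arc in $\mathbb H_k$ the constant density $Ck^{-2}$. With Lebesgue measure on the endpoints, this defines a standard family $\nu\ge\mu|_B$ with
\[
\cZ(\nu)\le Cr\sum_{k\ge cr^{-1/2}}k^{-2}\le Cr^{3/2}.
\]
Every curve of $T^j\nu$ that meets $B$ belongs to $\nu'=(T(T^{j-1}\nu))^{Cr}$. The curves of $\nu'$ have length at most $Cr^{3/2}$. By Lemma~\ref{lem:graze} and \eqref{eq:basic},
\[
\mu(B\cap T^{-j}B)\le\nu'(M)\le Cr^{3/2}\cZ(\nu')\le Cr^{3/2}\,r^{1/3}\,r^{3/2}.
\]
Since $b\asymp r^3$, this is (iii).
\end{proof}

\begin{proposition}
Condition $D'$ holds at every admissible point, for some $\kappa\in(0,1/4]$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:cont} shows that $e(r)\to0$. If $\zeta$ is not periodic, then $\xi=0$, and the distance to be estimated is
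\[
\mu_B(\xi_r\ge1)\le\sum_{j=1}^g\mu_B(T^{-j}B).
\]
By Lemma~\ref{lem:ret} this is at most $C(\vartheta^{p(r)}+gr)$ for interior $\zeta$, and at most $Cgr^{1/3}$ for tangential $\zeta$. In these cases $\kappa=1/4$ works.

Let $\zeta$ be periodic. Choose $A\ge2$ bounding $\|L\|$, $\|L^{-1}\|$ and the Lipschitz constant of $G$ near $\zeta$. Let $R=\lfloor\eta\ln(1/r)\rfloor$, with $\eta>0$ so small that $A^{4R}\le r^{-\gamma}$ and $qR\le g$. For $x\in B$ and $k\le R$ we have $\|G^kx\|\le A^kr\le r^{3/4}$, so $G^kx\in U$. Moreover,
\[
G^kx-L^kx=\sum_{i=0}^{k-1}L^{k-1-i}(G-L)(G^ix),\qquad \|(G-L)(y)\|\le C\|y\|^{1+\gamma}.
\]
Hence, with $\eps=CA^{2R}r^{1+\gamma}$, for all $k\le R$ and all $a$,
\begin{equation}\label{eq:lin}
\|G^kx-L^kx\|\le\eps,\qquad |h_a(G^kx)-\ell_a(L^kx)|\le\eps.
\end{equation}
We discard four subsets of $B$.
\begin{itemize}
\item[$E_1$:] There is a visit in $(qR,2g]$. By Lemma~\ref{lem:ret}(i), $\mu_B(E_1)\le C(\vartheta^R+gr)$.
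\item[$E_2$:] (Billiards only.) There are $1\le i\le j\le g$ with $\cos\psi(T^ix)\le r^{1/3}$ and $T^jx\in B$. By Lemma~\ref{lem:ret}(ii), $\mu_B(E_2)\le Cg^2r^{1/9}$.
\item[$E_3$:] For some $0\le k\le R$, either $\bigl|\|L^kx\|-r\bigr|\le\eps$, or $|\ell_a(L^kx)|\le\eps$ for some $a$. The first condition defines a set of area at most $Cr\eps$, since $|\det L|=1$. The second defines a strip of width at most $CA^k\eps$, since $\ell_a\ne0$. So $\mu_B(E_3)\le CRA^R\eps/r\le CRr^{\gamma/4}$.
\item[$E_4$:] $L^kx\in B$ for some $k>R$. The unstable coordinate of $x$ is then at most $Cr|\lambda|^{-R}$ in absolute value, so $\mu_B(E_4)\le C|\lambda|^{-R}$.
\end{itemize}
Each of these bounds is at most a positive power of $r$ for small $r$.

Take $x\in B$ outside these sets, with nonsingular orbit. Let $k_*$ be the least $k\in[0,R)$ with $G^kx\notin\Gamma$, and $k_*=R$ if there is none. By \eqref{eq:lin} and $x\notin E_3$, the condition $L^kx\notin\cC$ defines the same number. By Lemma~\ref{lem:local}(i), $T^{kq}x=G^kx$ for $k\le k_*$, and every visit in $[0,k_*q]$ is a multiple of $q$.

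If $k_*<R$, apply Lemma~\ref{lem:local}(ii) to $G^{k_*}x$. It gives $i\in(k_*q,k_*q+q]$ with $\cos\psi(T^ix)\le Cr^{3/8}\le r^{1/3}$ and no visit in $(k_*q,i)$. There is no visit in $[i,g]$ either, because $x\notin E_2$.

Since $x\notin E_1\cup E_3$, it follows in both cases that the visits in $[1,2g]$ are exactly the times $kq$ with $1\le k\le k_*$ and $L^kx\in B$. They all lie in $[1,g]$, so they are exactly the positive times in the cluster of $0$. As $x\notin E_4$ and $\cC$ is a cone, we conclude that $\xi_r(x)=\xi(x/r)$.

Finally, the density of $\mu$ is H\"older and positive at $\zeta$. So the law of $x/r$ under $\mu_B$ is within $Cr^\gamma$ of the uniform law on $\Omega$. Condition $D'$ follows for small enough $\kappa$.
\end{proof}

The proof of Theorem~\ref{thm:cp} is now complete.

\section{The maximal process at all times}

The error in Theorem~\ref{thm:cp} is additive, so it says nothing about very small survival probabilities. To prove Theorem~\ref{thm:max} we use it on one short block of time. We then show that the surviving measure lies between two standard families to which the same estimate applies. Invariance of standard families under a billiard with a hole of a different shape is a main tool of \cite{Can}.

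Put $n_0=\lceil r^{1/2}/b\rceil$ and $t=n_0b\in[r^{1/2},2r^{1/2}]$, and define
\[
\Sigma(r')=\{x:T^jx\notin B_{r'}\text{ for }0\le j<n_0\},\qquad \cP\nu=T^{n_0}(\nu|_{\Sigma(r)}).
\]
The operator $\cP$ is linear and monotone, and $\mu(M_{kn_0}\le u)=(\cP^k\mu)(M)$.

For $V\in\cW$ and $r'\le r$, let $V^{r'}$ be the smallest subarc of $V$ containing $V\cap B_{r'}$. By (\textbf{a1}) it has length $O(r)$, and so lies within $O(r^2)$ of its chord. Balls of a norm are convex. Hence there is a constant $C_1$ with
\begin{equation}\label{eq:hull}
V\cap B_{r'}\subset V^{r'}\subset B_{r'+C_1r^2}.
\end{equation}

\begin{lemma}\label{lem:mass}
Fix $z$. If $\nu$ is a standard family of mass one with $\cZ(\nu)\le z$, and $|r'-r|\le C_1r^2$, then
\[
\nu(\Sigma(r'))=1-\theta t+O(t\,e(r)).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, a visit to $B_{r'}$ in $[0,g)$ has probability $O(gr)$ under both $\nu$ and $\mu$. Lemma~\ref{lem:equi}, applied to $B_{r'}$, handles the remaining times. Thus $|\nu(\Sigma(r'))-\mu(\Sigma(r'))|\le C(gr+b^2)$.

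Next, $\mu(B_{r'}\triangle B_r)\le Cbr$, for both interior and tangential $\zeta$. So $|\mu(\Sigma(r'))-\mu(\Sigma(r))|\le Ctr$. Finally, Theorem~\ref{thm:cp} with $l=1$ gives
\[
\mu(\Sigma(r))=e^{-\theta t}+O(t\,e(r)+gb)=1-\theta t+O(t^2+t\,e(r)+gb).
\]
All the errors are $O(t\,e(r))$, because $t\asymp r^{1/2}$ and $e(r)\ge r^{1/4}$.
\end{proof}

\begin{lemma}\label{lem:cut}
There is $z\ge\cZ(\mu)$ such that the following holds for small $r$. For each standard family $\nu$ of mass one with $\cZ(\nu)\le z$, there are standard families $\nu^\pm$ with
\[
\nu^-\le\cP\nu\le\nu^+,\qquad \nu^\pm(M)=1-\theta t+O(t\,e(r)),\qquad \cZ(\nu^\pm)\le z\,\nu^\pm(M).
\]
\end{lemma}

\begin{proof}
Let $r'$ be $r$ or $r-C_1r^2$. For every curve $W$ of $\nu$, every $0\le j<n_0$ and every component $V$ of $T^jW$, delete $T^{n_0-j}V^{r'}$ from $T^{n_0}W$. Call what remains of $T^{n_0}\nu$ the family $\nu^-$ if $r'=r$, and $\nu^+$ otherwise. By \eqref{eq:hull},
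\[
T^{n_0}(\nu|_{\Sigma(r+C_1r^2)})\le\nu^-\le\cP\nu\le\nu^+\le T^{n_0}(\nu|_{\Sigma(r-C_1r^2)}).
\]
Lemma~\ref{lem:mass} now gives the masses.

A component $V'$ of $T^{n_0}W$ descends from exactly one component at each time $j$. So at most $n_0$ arcs are deleted from it, and $\nu^\pm$ are standard families. The number of pieces left in $V'$ is at most one more than the number of cut points in its interior. For each piece, mass divided by length is at most $C$ times the density at any point of $V'$. Therefore $\cZ(\nu^\pm)$ is at most $C\cZ(T^{n_0}\nu)$ plus $C$ times the sum of the densities at the cut points, integrated over $W$.

Each cut point is the image of one of the two endpoints of some $V^{r'}$, with $V$ a component at some time $j$. At time $j$, the density at that endpoint is at most $C$ times the mass of $V$ divided by $|V|$. By expansion, at time $n_0$ this density has been multiplied by at most $C\vartheta^{n_0-j}$. Using (\textbf{a2}) we obtain
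\[
\cZ(\nu^\pm)\le C\sum_{j=0}^{n_0}\vartheta^{n_0-j}\cZ(T^j\nu)\le C_2\bigl((n_0+1)\vartheta^{n_0}z+1\bigr),
\]
where $C_2$ does not depend on $z$ or $r$. Fix $z=\max\{4C_2,\cZ(\mu)\}$. Since $n_0\to\infty$ as $r\to0$, for small $r$ the right side is at most $z/2$, while $\nu^\pm(M)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
After normalization, $\nu^\pm$ again satisfy the hypothesis of Lemma~\ref{lem:cut}. Start with $\mu$ and iterate, using the monotonicity of $\cP$. For all $k\ge0$ this gives
\[
\bigl(1-\theta t-Ct\,e(r)\bigr)^k\le\mu(M_{kn_0}\le u)\le\bigl(1-\theta t+Ct\,e(r)\bigr)^k,
\]
where the middle term is $1$ for $k=0$. Since $t=O(e(r))$, it follows that $\ln\mu(M_{kn_0}\le u)=-kt(\theta+O(e(r)))$. For general $n$, choose $k$ with $kn_0\le n<(k+1)n_0$ and use monotonicity in $n$. This adds an error $O(t)=O(e(r))$.
\end{proof}

\section{Applications to Sinai dispersing billiards}

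\begin{proof}[Proof of Theorem~\ref{thm:class}]
The first assertion is the case $\xi=0$. Let $\zeta$ be periodic and $k\ge1$. If $\cC_k$ is empty, then $\xi<k$. Otherwise $\cC_k$ is a nonempty open cone, and all its sufficiently short vectors have $\xi\ge k$. By \eqref{eq:pi},
\[
\sup\{k:\pi_k>0\}=1+\sup\{k\ge0:\cC_k\ne\emptyset\},\qquad \cC_0=\mathbb R^2.
\]
If $m=0$ this is infinite. Let $m\ge1$. By \eqref{eq:jacobi}, $v\in\cC_k$ exactly when $y_v(s_a)$ has sign $\sigma_a$ for all $a\le km$. We claim that such a $v$ exists if and only if $\sigma_1\dots\sigma_{km}$ has at most one sign change.

For any Jacobi field $y$, the product $yy'$ is nondecreasing. Indeed, its derivative on links is $(y')^2$, and its jumps are $(2\cK/\cos\psi)y^2$. Thus a field with two zeros vanishes identically, which proves necessity. It also follows that a field with $y(s)=0$ and $y'(s)\ne0$, where $s$ is interior to a link, changes sign at $s$ and nowhere else. If the word has one sign change, choose $s$ between the two tangencies where it occurs. If it has none, choose $s\in(0,s_1)$. One of $\pm y$ then has the required signs.

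Now use $\sigma_{a+m}=(-1)^q\sigma_a$. If $w\ge2$, then $\cC_1=\emptyset$. If $w=1$, then $\cC_1\ne\emptyset$ and $\cC_2=\emptyset$. If $w=0$ and $q$ is odd, the word for $k$ periods has $k-1$ sign changes, so $\cC_2\ne\emptyset$ and $\cC_3=\emptyset$. If $w=0$ and $q$ is even, there are no sign changes, and every $\cC_k$ is nonempty.

For examples, centre three small equal discs at the vertices of an equilateral triangle. By symmetry, their points closest to the centre of the triangle form an orbit with $q=3$ and no tangencies. Add $m\in\{0,1,2,3\}$ much smaller discs, touching one link at distinct interior points from alternating sides. The supremum of the cluster sizes is then $\infty$, $3$, $2$, $1$ respectively. A small copy of this configuration, alone in the torus, has infinite horizon. Placed in the free region of a finite horizon table, it gives a table with finite horizon.
\end{proof}

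\subsection{A calculation of extremal indices and cluster laws}

Let $\zeta$ be a periodic point of a billiard. Since $\det L=1$, we have $L+L^{-1}=(\tr L)\,\mathrm{Id}$. As $|\tr L|>2$, every norm satisfies
\[
\|L^{k+1}v\|+\|L^{k-1}v\|\ge2\|L^kv\|.
\]
So $k\mapsto\|L^kv\|$ is convex, and a linear orbit that leaves $\Omega$ does not return. Writing $\alpha_k=P(\xi\ge k)$, we obtain
\[
\alpha_k=\frac{\area(\Omega\cap L^{-k}\Omega\cap\cC_k)}{\area\Omega},\qquad \theta=1-\alpha_1,\qquad \pi_k=\frac{\alpha_{k-1}-2\alpha_k+\alpha_{k+1}}{1-\alpha_1}.
\]

Take the Euclidean norm and $m=0$. Then $L^{-k}\Omega$ is an ellipse with semi-axes $\beta=\|L^k\|$ and $1/\beta$. It crosses the unit circle at the angle $\arctan(1/\beta)$ from its major axis. In each quadrant, its intersection with $\Omega$ consists of a circular sector and an elliptic sector, each of area $\frac12\arctan(1/\beta)$. Hence
\[
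\alpha_k=\frac4\pi\arctan\frac1{\|L^k\|},\qquad \theta=1-\frac4\pi\arctan\frac1{\|L\|}.
\]
This is the billiard counterpart of the Euclidean calculation for toral automorphisms in \cite{CFFHN}.

Finally, let $m=1$. Then $\cC$ is a half-plane and $\Omega\cap L^{-1}\Omega$ is symmetric about the origin. A single tangency therefore halves $\alpha_1$, whatever the norm. For an adapted norm and for the Euclidean norm we get, respectively,
\[
\theta=1-\frac1{2|\lambda|}\qquad\text{and}\qquad\theta=1-\frac2\pi\arctan\frac1{\|L\|}.
\]
By Theorem~\ref{thm:max} these numbers are also the local escape rates.

\end{document}
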